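\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Izh}{\mathrm{dim}_{Izh}}
\newcommand{\trdeg}{\mathrm{trdeg}}

\numberwithin{equation}{section}
\begin{document}

\title[A short proof of Scully's theorem]{A Short Proof of Scully's Theorem on Quasilinear Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} S. Scully proved that an anisotropic quasilinear $p$-hypersurface $X$ has no rational morphism to a complete variety without separable points whose dimension is less than the Izhboldin dimension of $X$, and that when the two dimensions agree, a rational morphism from $X$ forces one in the opposite direction. We derive both assertions from Mac Lane's separability criterion and a single comparison of field degrees. The proof does not need the target to be complete, and it also gives the ruledness theorem. As a supplement, we solve the Zariski problem for these hypersurfaces at every prime $p$. \end{abstract}

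\maketitle

\section{Introduction}

Many questions about quadratic forms come down to asking how far a rational morphism can lower the dimension of an anisotropic quadric $X$. The answer is governed by the first Witt index $\mathfrak{i}_1(X)$, through the \emph{Izhboldin dimension} $\Izh(X) = \dim(X) - \mathfrak{i}_1(X) + 1$. The basic result was obtained by N. Karpenko and A. Merkurjev in characteristic different from 2, and carried over to arbitrary quadrics by B. Totaro:

\begin{theorem}[\cite{KM}, Theorem 3.1; \cite{Totaro}, Theorem 5.1]\label{thm:KM} Consider an anisotropic quadric $X$ and a complete variety $Y$ over a field $k$. If all closed points of $Y$ have even degree, but some closed point of $Y_{k(X)}$ has odd degree, then $\Izh(X) \leq \dim(Y)$. In case of equality, $X$ is isotropic over $k(Y)$. \end{theorem}

The proof uses Chow groups. It does not extend to \emph{quasilinear $p$-hypersurfaces}, the zero loci of diagonal forms of degree $p$ in characteristic $p$, once $p>2$. For these, S. Scully found the following counterpart by algebraic means. A point of a variety is called \emph{separable} if its residue field is separably generated over the base field.

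\begin{theorem}[\cite{Scully1}, Theorem 5.12]\label{thm:Scully} Consider a rational morphism $X \dashrightarrow Y$ from an anisotropic quasilinear $p$-hypersurface to a complete variety without separable points. Then $\Izh(X) \leq \dim(Y)$. In case of equality, there is also a rational morphism $Y \dashrightarrow X$. \end{theorem}

This later became the key input in the determination of the possible values of $\mathfrak{i}_1$ for quasilinear forms \cite{Scully3}. Its proof in \cite{Scully1} has three stages. First, the base field is enlarged in order to construct a plane section of $X$ with $\mathfrak{i}_1 = 1$, and the morphism is specialised to that section by the valuative criterion of properness. Next, the image is mapped to an auxiliary quasilinear hypersurface, and a further specialisation shows that the norm field of one hypersurface lies in that of the other. Finally, two computations with norm degrees produce a rational morphism back to the section, which is an inverse because $\mathfrak{i}_1 = 1$. For $p=2$ and a quadric as target, Scully gave another proof of the bound in \cite[\S 6]{Scully4}. It rests on a structure theorem for forms over the function field of a quadric and on a representation theorem of Cassels--Pfister type.\\

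The purpose of this note is to prove Theorem \ref{thm:Scully} directly. The isotropic vectors over $F(X)$, where $F$ is the base field, form a vector space of dimension $\mathfrak{i}_1(X)$. We show that this whole space is defined over \emph{every} subfield $L \subset F(X)$ that is inseparable over $F$ (Lemma \ref{lem:descent}). The generic point of $X$ is a line in this space, so $F(X)$ is generated over $L$ by $\mathfrak{i}_1(X) - 1$ elements, and the result follows on comparing transcendence degrees (Theorem \ref{thm:main}). There is no reduction to $\mathfrak{i}_1 = 1$, no specialisation and no comparison of norm fields. Completeness of $Y$ becomes unnecessary, and in the case of equality we find that $X$ is birational to $Y \times \mathbb{P}^{\mathfrak{i}_1(X)-1}$. The last section, which plays no part in this proof, recovers the ruledness theorem and removes the restriction $p \leq 3$ from two further results of \cite{Scully1}.

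Several ideas are borrowed. The use of Mac Lane's criterion, and the observation that a degree which is a power of $p$ can drop only once between $F$ and $F(X)$, come from \cite[Proposition 3.4, Lemma 5.9]{Scully1}. There the degree is the norm degree of D. Hoffmann and A. Laghribi \cite{HL,Hoffmann}. Expanding the generic point in a basis of isotropic vectors is Totaro's device for proving ruledness (\cite{Totaro}; see also \cite[Theorem 7.6]{Scully1}). In those proofs, the descent of the basis to the function field of a plane section is deduced from Theorem \ref{thm:KM} or \ref{thm:Scully}. Our contribution is to prove the descent first, for all inseparable subfields, and to deduce the theorem from it. As field theory, Lemma \ref{lem:descent} belongs to the study by J. Deveney and J. Mordeson of subfields having the same order of inseparability as the ambient field \cite{DM1,DM2}, and we claim no novelty for it in that respect. We use no results from any of these papers in the proof.\\

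In what follows, $F$ is a field of characteristic $p>0$, and a \emph{variety} is an integral scheme of finite type over $F$. To give a rational morphism $X \dashrightarrow Y$ is to give an $F(X)$-point of $Y$, that is, a point $y \in Y$ and an $F$-embedding of its residue field $F(y)$ in $F(X)$. Roots and composita are taken in an algebraic closure of the largest field under discussion.

\section{Quasilinear $p$-hypersurfaces}

This section fixes the notation. Let $n \geq 1$, and consider a \emph{quasilinear $p$-form}
\[ \varphi = a_0T_0^p + \dots + a_nT_n^p, \qquad a_i \in F. \]
Put $\alpha_i = \sqrt[p]{a_i} \in F^{1/p}$, so that $\varphi = (\sum_i \alpha_iT_i)^p$. The zeros of $\varphi$ over an extension $L/F$, called its \emph{isotropic vectors}, thus make up the $L$-vector space
\begin{equation}\label{eq:W} W(L) = \{ v \in L^{n+1} \mid \alpha_0v_0 + \dots + \alpha_nv_n = 0 \}. \end{equation}

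Assume that $\varphi$ is \emph{anisotropic}, which means that $W(F) = 0$. Then $\varphi$ is irreducible over $F$: a proper factor would be proportional to $(\sum_i \alpha_iT_i)^k$ with $0<k<p$, and two of its coefficients would have ratio $k\alpha_1/\alpha_0 \notin F$. The variety $X = \{\varphi = 0\} \subset \mathbb{P}^n_F$ is called an \emph{anisotropic quasilinear $p$-hypersurface}. Its function field is
\[ K = F(X) = F(x_1,\dots,x_n), \qquad x_i = T_i/T_0. \]
The equation $\varphi(1,x_1,\dots,x_n) = 0$ exhibits $K$ as a purely inseparable extension of degree $p$ of the purely transcendental extension $E = F(x_2,\dots,x_n)$ of $F$. It also says that the vector $x = (1,x_1,\dots,x_n)$ lies in $W(K)$. By definition,
\[ \mathfrak{i}_1(X) = \dim_K W(K), \qquad \Izh(X) = \dim(X) - \mathfrak{i}_1(X) + 1. \]

\section{Isotropic vectors over subfields of the function field}

The only result that we need to quote is \emph{Mac Lane's criterion} \cite[Chapter VIII, \S 4]{Lang}: a finitely generated extension $L/F$ is separably generated if and only if every $F$-linearly independent family in $F^{1/p}$ stays linearly independent over $L$. We keep the notation of \S 2.

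\begin{lemma}\label{lem:descent} Let $F \subset L \subset K$ be a finitely generated subextension which is not separably generated over $F$. Then $W(K)$ has a $K$-basis consisting of vectors in $L^{n+1}$. \end{lemma}

\begin{proof} By Mac Lane's criterion, some finite family in $F^{1/p}$ is linearly independent over $F$ but not over $L$. Let $M$ be the field generated over $F$ by this family together with $\alpha_0,\dots,\alpha_n$. Then $[LM:L] < [M:F]$. Both extensions are finite and purely inseparable, so both degrees are powers of $p$, and $[LM:L] \leq [M:F]/p$. On the other hand, $[EM:E] = [M:F]$, because $E/F$ is purely transcendental. Hence
\[ [KM:K] \;=\; \frac{[KM:E]}{p} \;\geq\; \frac{[EM:E]}{p} \;=\; \frac{[M:F]}{p} \;\geq\; [LM:L]. \]
An $L$-basis $(e_j)$ of $LM$ spans $KM$ over $K$, so by this inequality it is linearly independent over $K$. Write $\alpha_i = \sum_j b_{ji}e_j$ with $b_{ji} \in L$. By \eqref{eq:W}, the space $W(K)$ is then the kernel of the matrix $(b_{ji})$ acting on $K^{n+1}$. As this matrix has entries in $L$, its kernel has a basis in $L^{n+1}$. \end{proof}

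\section{The Izhboldin dimension and the main theorem}

We now obtain Theorem \ref{thm:Scully}, in a slightly stronger form:

\begin{theorem}\label{thm:main} Let $f \colon X \dashrightarrow Y$ be a rational morphism over $F$ from an anisotropic quasilinear $p$-hypersurface to a variety, not necessarily complete, without separable points.
\begin{enumerate}
\item[$\mathrm{(1)}$] We have $\Izh(X) \leq \dim(Y)$.
\item[$\mathrm{(2)}$] In case of equality, there is a rational morphism $Y \dashrightarrow X$, and $X$ is birational to $Y \times \mathbb{P}_F^{\mathfrak{i}_1(X)-1}$.
\end{enumerate} \end{theorem}

\begin{proof} Put $r = \mathfrak{i}_1(X)$. Let $y \in Y$ be the image of the generic point of $X$, and view $L = F(y)$ as a subfield of $K = F(X)$ by means of $f$. Since $y$ is not separable, Lemma \ref{lem:descent} gives a basis $w_1,\dots,w_r \in L^{n+1}$ of $W(K)$. Write
\[ (1,x_1,\dots,x_n) = c_1w_1 + \dots + c_rw_r, \qquad c_j \in K, \]
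numbering the basis so that $c_1 \neq 0$, and put $t_j = c_j/c_1$. Each $x_i$ is a ratio of two coordinates of the vector $w_1 + t_2w_2 + \dots + t_rw_r$. Therefore $K = L(t_2,\dots,t_r)$, and
\begin{equation}\label{eq:trdeg} \dim(X) \;=\; \trdeg_F K \;\leq\; \trdeg_F L + r - 1 \;\leq\; \dim(Y) + r - 1. \end{equation}
This is (1).

If $\Izh(X) = \dim(Y)$, then both inequalities in \eqref{eq:trdeg} are equalities. The second shows that $y$ is the generic point of $Y$, so $L = F(Y)$. The nonzero isotropic vector $w_1$ thus defines an $F(Y)$-point of $X$, which is a rational morphism $Y \dashrightarrow X$. The first shows that $t_2,\dots,t_r$ are algebraically independent over $F(Y)$, so $K$ is the function field of $Y \times \mathbb{P}_F^{r-1}$. \end{proof}

\section{Applications to birational geometry}

The proof of the main theorem is finished, and we turn to some consequences. The first is the ruledness theorem, proved by Totaro for $p=2$ and by Scully in general. It shows that the bound in Theorem \ref{thm:main} is always attained.

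\begin{corollary}[\cite{Totaro}; \cite{Scully1}, Theorem 7.6]\label{cor:ruled} An anisotropic quasilinear $p$-hypersurface $X$ has no separable points. It is birational to $X' \times \mathbb{P}_F^{\mathfrak{i}_1(X)-1}$ for each of its plane sections $X'$ of dimension $\Izh(X)$. \end{corollary}

\begin{proof} By \eqref{eq:W} and Mac Lane's criterion, $W(L) = 0$ for every separably generated $L/F$. This gives the first assertion, which applies to $X'$ as well. Write $X' = X \cap \mathbb{P}(U)$, where $U \subset F^{n+1}$ has codimension $\mathfrak{i}_1(X)-1$. Counting dimensions, we see that $U \otimes_F K$ meets $W(K)$ nontrivially. So there is a rational morphism $X \dashrightarrow X'$, and Theorem \ref{thm:main}(2) applies. \end{proof}

When the target is also a quasilinear hypersurface, one would like to replace $\dim(Y)$ by $\Izh(Y)$. Scully reduced this, and the analogue of the quadratic Zariski problem, to the transitivity of the relation $X \dashrightarrow Y$, which he proved for $p \leq 3$ (\cite[Question 4.4, Proposition 4.8]{Scully1}; see also \cite[\S 4]{Scully2}). He pointed out that it suffices to find a rational morphism which meets the regular locus of $Y$. We know of no earlier solution for $p>3$, but such a morphism can be found by differentiation:

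\begin{proposition}\label{prop:transitive} Let $X \dashrightarrow Y$ be a rational morphism of anisotropic quasilinear $p$-hypersurfaces over $F$.
\begin{enumerate}
\item[$\mathrm{(1)}$] Some rational morphism $X \dashrightarrow Y$ sends the generic point to a regular point of $Y$.
\item[$\mathrm{(2)}$] Every complete variety $Z$ that receives a rational morphism from $Y$ also receives one from $X$.
\end{enumerate} \end{proposition}

\begin{proof} (1) Let $\psi$ be the form defining $Y \subset \mathbb{P}_F^m$. As in \S 2, write $K = F(X) = E(x_1)$, and put $a = x_1^p \in E$. Since $\psi$ is isotropic over $K$, there is a nonzero vector of polynomials
\[ v(t) = v_0 + v_1t + \dots + v_dt^d, \qquad v_k \in E^{m+1}, \quad d<p, \]
with $\psi(v(x_1)) = 0$. Choose one with $d$ minimal. The form $\psi$ stays anisotropic over the purely transcendental extension $E$, so $d \geq 1$. The derivative $v'$ is therefore nonzero, and minimality gives $\psi(v'(x_1)) \neq 0$. Put $g(s) = \sum_k \psi(v_k)s^k \in E[s]$. Since $k^p = k$ in $\mathbb{F}_p$, we have
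\[ \psi(v(t)) = g(t^p), \qquad \psi(v'(t)) = g'(t^p). \]
Thus $a$ is a simple root of $g$. It follows that $\psi(v(t))$ is a uniformiser of the discrete valuation ring $R = E[t]_{(t^p-a)}$, whose residue field is $K$.

As $d<p$, we have $v(x_1) \neq 0$. So $v$ defines a morphism $\mathrm{Spec}\,R \to \mathbb{P}_F^m$, which restricts on the closed point to a $K$-point of $Y$. Let $y \in Y$ be its image. The local homomorphism $\mathcal{O}_{\mathbb{P}^m,y} \to R$ takes a local equation of $Y$ to a uniformiser. That equation is therefore not in the square of the maximal ideal of $\mathcal{O}_{\mathbb{P}^m,y}$, and $\mathcal{O}_{Y,y}$ is regular.

(2) This is the classical Lang--Nishimura argument. The regular local ring $\mathcal{O}_{Y,y}$ is dominated by a valuation ring of $F(Y)$ with residue field $F(y)$. By the valuative criterion of properness, an $F(Y)$-point of $Z$ specialises to a point with values in $F(y) \subset K$. \end{proof}

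The deductions made for $p \leq 3$ in \cite[Theorems 5.15 and 7.7]{Scully1}, following \cite{KM} and \cite{Totaro}, now go through for all primes:

\begin{theorem} Let $X \dashrightarrow Y$ be a rational morphism of anisotropic quasilinear $p$-hypersurfaces over $F$.
\begin{enumerate}
\item[$\mathrm{(1)}$] We have $\Izh(X) \leq \Izh(Y)$, with equality exactly when there is a rational morphism $Y \dashrightarrow X$.
\item[$\mathrm{(2)}$] If equality holds and $\dim(X) = \dim(Y)$, then $X$ is birational to $Y$.
\end{enumerate} \end{theorem}

\begin{proof} Choose a plane section $Y' \subset Y$ of dimension $\Izh(Y)$. By Corollary \ref{cor:ruled}, the field $F(Y)$ is a purely transcendental extension of $F(Y')$, and $Y'$ has no separable points. Proposition \ref{prop:transitive} gives a rational morphism $X \dashrightarrow Y'$, so $\Izh(X) \leq \dim(Y') = \Izh(Y)$ by Theorem \ref{thm:main}(1). A rational morphism $Y \dashrightarrow X$ gives the reverse inequality in the same way.

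Conversely, suppose that $\Izh(X) = \dim(Y')$. By Theorem \ref{thm:main}(2), $X$ has a point over $F(Y') \subset F(Y)$, which proves (1). By the same theorem, $F(X)$ is purely transcendental over $F(Y')$. The same holds for $F(Y)$, so the two fields are $F$-isomorphic when $\dim(X) = \dim(Y)$. \end{proof}

\end{document}
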